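\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{On the distortion of knots and collapsible complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We give a short proof of Pardon's lower bound for the distortion of a knot on an embedded surface, using one randomly
placed block of eight cubes.  The constant improves from $\frac1{160}$ to $\frac1{18}$, so that for torus knots we get
$\delta(T_{p,q})\geq\frac1{18}\min(p,q)$.
\end{abstract}

\section{Introduction}

The \emph{distortion} of a rectifiable simple closed curve $\gamma\subseteq\mathbb R^3$ compares its arclength metric
$d_\gamma$ with the Euclidean one:
\begin{equation}
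\delta(\gamma)=\sup_{x\neq y\in\gamma}\frac{d_\gamma(x,y)}{|x-y|}.
\end{equation}
Taking the infimum over the rectifiable representatives of a knot type $K$ gives an invariant $\delta(K)$.  Gromov
\cite[p.~114]{gromov} asked whether every knot type, or at least every torus knot, can be realized with distortion less than $100$.
Pardon \cite{pardon} answered this in the negative by proving the three theorems below with the constant $\frac1{160}$.
Our purpose is to give a simpler proof, which also yields a better constant.

\begin{theorem}\label{torusthm}
For coprime $p,q\geq1$, the torus knot $T_{p,q}$ has distortion at least $\frac1{18}\min(p,q)$.
\end{theorem}

\begin{theorem}\label{cablethm}
A cable $K_{p,q}$ which runs $p$ times along a nontrivial tame knot $K$ has distortion at least $\frac1{18}p$.
\end{theorem}

The general result concerns a connected closed piecewise-linear (PL) surface $F\subseteq\mathbb R^3$ of positive genus, and a PL simple
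closed curve $\beta\subseteq F$ which is \emph{essential}, meaning that it bounds no disk in $F$.  A \emph{compressing disk} is a PL embedded disk $D$ such
that $D\cap F=\partial D$ and this curve is essential in $F$.  Writing $i$ for the geometric intersection number of isotopy classes on $F$, put
\begin{equation}
I(F,\beta):=\min\{\,i(\partial D,\beta)\mid D\text{ is a compressing disk}\,\}.
\end{equation}
This is the \emph{representativity} of $(F,\beta)$ in the terminology of Ozawa \cite{ozawa}.

\begin{theorem}\label{surfacethm}
For every such pair $(F,\beta)$, the knot type $K_\beta$ of $\beta$ satisfies
\begin{equation}
\delta(K_\beta)\geq\frac1{18}I(F,\beta).
\end{equation}
\end{theorem}

The first two theorems are special cases.  A compressing disk for an unknotted torus is bounded by a meridian or a longitude, so
$I=\min(p,q)$ for the $(p,q)$ curve.  On the boundary of a tubular neighborhood of a nontrivial knot only the meridian compresses, so $I=p$.

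Pardon's proof follows the genus of $F$ into smaller and smaller boxes.  At each step a box is cut by a wall to form a ``double bubble'', and
a generic one-parameter family of spheres, undergoing surgery along the wall, shows that all of the genus lies in one half.  This scheme was
adapted to bridge distance by Blair, Campisi, Taylor, and Tomova \cite{bctt}, and to connected sums by Vasudevan \cite{vasudevan}.
Lunel and de Mesmay \cite{lunel} sharpened its topological part in their theory of bubble tangles, whose treatment of double bubbles is the closest relative we know of
Lemma \ref{block} below.  Gromov and Guth \cite{gromovguth} found a second source of knots with large distortion, in branched covers by
arithmetic hyperbolic manifolds; their bound is not in terms of $I(F,\beta)$.

The proof here rests on one inequality (Lemma \ref{collapse}): \emph{a collapsible complex which contains a loop that is nonzero in
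$H_1(F;\mathbb Z/2)$ meets $\beta$ in at least $I(F,\beta)$ points.}  It is proved by looking at a single sphere, and it takes the place of the families of spheres,
their surgeries, and the double bubbles.  It assumes no general position.  It also allows us to cut in all three coordinate directions at once, so that
one average at one scale replaces the repeated subdivision of boxes.

\subsection{Acknowledgements}

Several ingredients are taken from \cite{pardon}: the aim of contradicting the minimality of a region which carries topology of $F$, the passage from
distortion to intersection counts by integrating, and the use of a homological rank which changes by at most one at a time.
Lemmas \ref{caps} and \ref{straighten} are versions of the cut-and-paste arguments in \cite[Lemmas 2.5 and 2.8]{pardon}.  The device of saving a factor of two
by using two innermost disks appears in Blair and Ozawa's comparison of representativity with trunk \cite{blairozawa}.  Averaging over translates of a
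grid is familiar from the deformation theorem of Federer and Fleming \cite{ff}, and decompositions of space into blocks are applied to distortion in \cite{gromovguth}.
The scale at which we work is a variant of the extrinsic systole, which is studied for Seifert surfaces in \cite{vasudevan}.

\section{Proofs}

All homology has $\mathbb Z/2$ coefficients.  We call a loop in $F$, not necessarily simple, \emph{nonbounding} if its class in $H_1(F)$ is nonzero.

Here is the plan.  Rescale so that the smallest nonbounding loops just fail to fit in a unit cube, and cover one of them by a $2\times2\times2$
block of unit cubes.  By duality, the walls of the block contain a nonbounding loop.  The walls become collapsible once eight holes are
punched in them, so they meet the knot at least $I(F,\beta)$ times.  On the other hand, the average number of intersections over all positions of the
block is at most $18$ times the distortion.

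The topology is in Sections \ref{collapsesec} and \ref{blocksec}, and the average is taken in Section \ref{averagesec}.  Section \ref{plsec} is needed only
because the homeomorphism carrying $\beta$ to a rectifiable representative may fail to be PL.  Besides Lefschetz duality and the area formula, we use three classical facts.
\begin{itemize}
\item[(A)] A regular neighborhood of a collapsible polyhedron in $\mathbb R^3$ is a PL ball (Whitehead; see \cite[Chapter 3]{rs}).
\item[(B)] A PL sphere in $\mathbb R^3$ bounds a PL ball (Alexander; see \cite[Chapter 17]{moise}).  If a PL ball $B$ meets a PL surface exactly in a disk
$D\subseteq\partial B$ interior to the surface, then a PL homeomorphism of $\mathbb R^3$, supported arbitrarily near $B$, carries the surface to the one in which
$D$ is replaced by the closure of $\partial B\setminus D$ (a cellular move; see \cite[Chapter 4]{rs}).
\item[(C)] Every homeomorphism of $\mathbb R^3$ is a uniform limit of PL homeomorphisms of $\mathbb R^3$ (Moise \cite[Chapter 36]{moise}).
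\end{itemize}
Facts (B) and (C) appear only in Section \ref{plsec}.

\subsection{Embedded surfaces and collapsible complexes}\label{collapsesec}

We first recall the usual innermost disk argument.

\begin{definition}
Let a PL sphere $S$ meet a PL surface $A\subseteq\mathbb R^3$ without boundary transversally in finitely many circles.  A \emph{cap} is a disk in $S$ whose
boundary is one of these circles, essential in $A$, and whose interior contains no essential one.
\end{definition}

Each side of an essential circle in $S$ contains a cap.  So if there is an essential circle, there are two caps with disjoint interiors.  If there are at
least two essential circles, these two caps have different boundaries.

\begin{lemma}\label{caps}
Let $E$ be a cap and let $W$ be a neighborhood of $A$.  Then $\partial E$ bounds a PL embedded disk in $E\cup W$ whose interior misses $A$.
\end{lemma}

\begin{proof}
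Every circle of intersection in the interior of $E$ bounds a disk in $A$.  If there are any, let $\Delta$ be a minimal such disk.  It cannot contain the essential
curve $\partial E$, so $\Delta\cap E=\partial\Delta$.  Replace the subdisk of $E$ bounded by $\partial\Delta$ with $\Delta$, and push it off $A$ within $W$.
The new disk is embedded and has fewer circles of intersection.  Repeat until none is left in its interior.
\end{proof}

An \emph{elementary collapse} of a simplicial complex deletes two open simplices: one which is a proper face of exactly one other, and that other.
A finite complex is \emph{collapsible} if elementary collapses reduce it to a point.

\begin{lemma}\label{collapse}
Let $F$, $\beta$, and $Y$ be subcomplexes of a triangulation of $\mathbb R^3$.  If $Y$ is collapsible and $Y\cap F$ contains a nonbounding loop, then
$|Y\cap\beta|\geq I(F,\beta)$.
\end{lemma}

\begin{proof}
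We may assume that $Y\cap\beta$ is finite.  Consider the dimension of the subspace of $H_1(F)$ represented by $1$-cycles of $Y\cap F$.  It is positive,
and it becomes zero when $Y$ has been collapsed to a point.  An elementary collapse deletes at most one edge, and so lowers this dimension by at most one.
Replacing $Y$ by an intermediate stage of the collapse, we may therefore assume that the dimension is exactly one.

Let $f\colon\mathbb R^3\to[0,1]$ be linear on each simplex of the barycentric subdivision, equal to $0$ at the vertices in $Y$ and to $1$ at all other
vertices.  Then $N=\{f\leq\frac12\}$ is a regular neighborhood of $Y$, so $S=\{f=\frac12\}$ is a sphere by (A).  Since $\frac12$ is not the value of $f$ at a vertex,
$S$ is transverse to $F$ and $\beta$.  It meets $\beta$ at the midpoints of the edges which have one end in $Y$, so $|S\cap\beta|=2|Y\cap\beta|$.

The surface $P=N\cap F$ deformation retracts to $Y\cap F$, so the image of $H_1(P)$ in $H_1(F)$ is one-dimensional.  Two loops which cross exactly once on the
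orientable surface $F$ are independent in $H_1(F)$.  Hence every component of $P$ is planar, and $H_1(P)$ is generated by the circles of $\partial P=S\cap F$.
At least one of these circles is thus nonzero in $H_1(F)$.  As their sum is zero, at least two are.

It follows that $S$ contains two caps with different boundaries.  By Lemma \ref{caps}, each of these two disjoint circles bounds a compressing disk, and so meets
$\beta$ at least $I(F,\beta)$ times.  Therefore $2I(F,\beta)\leq|S\cap\beta|=2|Y\cap\beta|$.
\end{proof}

\subsection{A block of eight cubes}\label{blocksec}

\begin{definition}
For $v\in\mathbb R^3$, divide $Q_v=v+[-1,1]^3$ into eight unit cubes.  Let $X_v$ be the union of their boundaries, a complex of $36$ unit squares.
\end{definition}

\begin{lemma}\label{block}
Suppose that $F$ has a nonbounding loop $c$ in the interior of $Q_v$, and has none in any of the eight unit cubes.  Then $|X_v\cap\beta|\geq I(F,\beta)$.
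\end{lemma}

\begin{proof}
We claim that $G=X_v\cap F$ contains a nonbounding loop.  If not, then $H^1(F)\to H^1(G)$ is zero, so $H^1(F,G)\to H^1(F)$ is onto.  By Lefschetz duality,
$H_1(F\setminus G)\to H_1(F)$ is onto.  Hence some loop $c'$ in $F\setminus X_v$ has odd intersection number with $c$.  This loop is nonbounding.  Since it
meets $c$ and misses $X_v$, it lies in one of the eight cubes, contrary to hypothesis.

Triangulate $\mathbb R^3$ so that $F$, $\beta$, and the $36$ squares are subcomplexes.  Form $Y$ from $X_v$ by deleting one open triangle from the ceiling of each
of the eight cubes.  No edge has been deleted, so $Y\cap F$ still contains a nonbounding loop.

Moreover, $Y$ is collapsible.  First collapse each punctured ceiling onto its boundary.  Next collapse each vertical square from its top side onto its
other three sides, treating the upper layer of squares before the lower.  (Within a square, remove the triangles along a spanning tree of the dual graph, and then prune
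the leftover edges.)  What remains is the floor of $Q_v$ with nine vertical segments standing on it, and this collapses to a point.  Now apply Lemma \ref{collapse}.
\end{proof}

\subsection{PL approximation with few intersections}\label{plsec}

\begin{lemma}\label{straighten}
Let $\psi$ be a homeomorphism of $\mathbb R^3$ such that $\psi(\beta)$ meets $X=X_v$ in $n<\infty$ points, each interior to a square.  Then $\psi$ can be
uniformly approximated by PL homeomorphisms $h$ with $|X\cap h(\beta)|\leq n$.
\end{lemma}

\begin{proof}
Center disjoint small open round balls $B_p$ at the points $p\in X\cap\psi(\beta)$, so that each $B_p\cap X$ is a flat disk.  Center a cube $C_p$ at
$\psi^{-1}(p)$, so small that $\psi(C_p)\subseteq B_p$ and $|\partial C_p\cap\beta|=2$.  Finally, center at $p$ a closed round disk $\Delta_p\subseteq X$ which lies
in the interior of $\psi(C_p)$.

Use (C) to choose a PL homeomorphism $g$ close to $\psi$.  If it is close enough, then $X\cap g(\beta)\subseteq\bigcup_p\Delta_p$, and each
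sphere $S_p=g(\partial C_p)$ lies in $B_p$ and encloses $\Delta_p$.  Composing $g$ with a small translation makes each $S_p$ transverse to $X$.  Note that $|S_p\cap g(\beta)|=2$.

The sphere $S_p$ separates the two ends of the open annulus $A=(B_p\cap X)\setminus\Delta_p$, so it meets $A$ in at least one essential circle.  Of two caps in $S_p$
with disjoint interiors, one meets $g(\beta)$ at most once.  Apply Lemma \ref{caps} to this cap, with $W=B_p\setminus(\Delta_p\cup g(\beta))$.  We obtain a
disk $E_p\subseteq B_p$ which meets $g(\beta)$ at most once and meets $X$ exactly in $\partial E_p$.  This circle bounds a flat disk $D_p\subseteq B_p\cap X$ containing $\Delta_p$.

The sphere $D_p\cup E_p$ lies in one half of $B_p$, so it bounds a ball in $B_p$ which meets $X$ exactly in $D_p$.  By (B), there is a PL homeomorphism $k$,
supported in $\bigcup_pB_p$, such that $k(X)$ is $X$ with each $D_p$ replaced by $E_p$.  Then $|k(X)\cap g(\beta)|\leq n$.  Since the balls $B_p$ can be taken
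arbitrarily small, $h=k^{-1}\circ g$ is the required approximation.
\end{proof}

\subsection{Averaging and the proof of Theorem \ref{surfacethm}}\label{averagesec}

\begin{proof}[Proof of Theorem \ref{surfacethm}]
Let $\gamma$ be a rectifiable representative of $K_\beta$, so that $\gamma=\psi(\beta)$ for a homeomorphism $\psi$ of $\mathbb R^3$.  By the \emph{size} of a compact set
we mean the side length of the smallest axis-parallel cube containing it.  Let $\ell$ be the infimum of the sizes of the nonbounding loops in $\psi(F)$.  It is finite
because $F$ has positive genus.  It is positive because every sufficiently small subset of the compact surface $\psi(F)$ lies in a disk of that surface.

Fix $0<\epsilon<\frac12$.  Dilations and translations preserve distortion, so we may assume that $\ell=1+\epsilon$ and that $\psi(F)$ has a nonbounding loop $c$ in
$(-\epsilon,1+\epsilon)^3$.  We claim that
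\begin{equation}\label{lower}
|X_v\cap\gamma|\geq I(F,\beta)\qquad\text{for almost every }v\in(\epsilon,1-\epsilon)^3.
\end{equation}
The projections of $\gamma$ to the coordinate planes have area zero, so for almost every $v$ the curve $\gamma$ misses the sides of all the squares of $X_v$.
Take such a $v\in(\epsilon,1-\epsilon)^3$, and note that $c$ lies in the interior of $Q_v$.  If $X_v\cap\gamma$ is infinite there is nothing to prove.
Otherwise let $h$ be given by Lemma \ref{straighten}.  When $h$ is close enough to $\psi$, the loop $h(\psi^{-1}(c))$ lies in the interior of $Q_v$, and every nonbounding
loop in $h(F)$ has size greater than $1$.  Lemma \ref{block} then gives
\[
|X_v\cap\gamma|\geq|X_v\cap h(\beta)|\geq I(h(F),h(\beta))=I(F,\beta),
\]
which proves (\ref{lower}).

For $v\in(0,1)^3$, the complex $X_v$ lies in the cube $R=[-1,2]^3$, whose diameter is $3\sqrt3$.  All of $\gamma\cap R$ is within arclength $3\sqrt3\,\delta(\gamma)$
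of any one of its points, so
\begin{equation}\label{length}
\operatorname{Length}(\gamma\cap R)\leq6\sqrt3\,\delta(\gamma).
\end{equation}
Let $n_j(t)$ be the number of points of $\gamma\cap R$ on the plane $\{x_j=t\}$.  Then
\[
|X_v\cap\gamma|\leq\sum_{j=1}^3\bigl(n_j(v_j-1)+n_j(v_j)+n_j(v_j+1)\bigr).
\]
Integrate the right side over $v\in(0,1)^3$.  Using in turn (\ref{lower}), the area formula, the Cauchy--Schwarz inequality, and (\ref{length}), we find
\begin{align*}
(1-2\epsilon)^3I(F,\beta)\leq\sum_{j=1}^3\int_{-1}^2n_j(t)\,dt
&=\int_{\gamma\cap R}\bigl(|dx_1|+|dx_2|+|dx_3|\bigr)\\
&\leq\sqrt3\operatorname{Length}(\gamma\cap R)\leq18\,\delta(\gamma).
\end{align*}
Letting $\epsilon\to0$ completes the proof.
\end{proof}

\end{document}
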